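\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,mathtools,fullpage,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\dist}{dist}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ts}{\tilde s}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}

\title{Wilson lines in the $\Z_2$ lattice Higgs model for all values of the hopping parameter}
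\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study Wilson lines in the fixed length lattice Higgs model on $\Z^4$ with structure group $\Z_2$. Forsstr\"om found the leading order term of their expected value at large $\beta$, for rectangular paths and a large hopping parameter $\kappa$. We prove that her formula holds for every path and every $\kappa\ge0$, including the critical point $\kappa_c$ of the Ising model, with an error of order $e^{-16\beta}$. This exponent is optimal. For every $\kappa>\kappa_c$ we also bound the relative error, for paths of any length at fixed $\beta$. As an application, we show that for all large $\beta$ the Marcu--Fredenhagen order parameter is zero if $\kappa\le\kappa_c$ and positive if $\kappa>\kappa_c$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
The lattice Higgs model couples a gauge field on the edges of a lattice to a matter field on its vertices. Its Wilson loops follow a perimeter law whenever this coupling is non-zero, so its phases are usually studied through open Wilson lines and their ratios.

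For the group $\Z_2$, the model reduces to the Ising model when the gauge coupling constant $\beta$ is infinite. Forsstr\"om~\cite{F} showed that at large finite $\beta$ a Wilson line expectation is close to an Ising correlation multiplied by an explicit perimeter factor. The Ising model has to be at very low temperature for her proof to apply. The later results at large $\beta$ that we know of also require it to be at very low or very high temperature. In this paper we remove this restriction.

\subsection{Preliminary notation}
Since the structure group is $\Z_2$, we ignore orientations. We identify forms and chains with sets of cells, and write $+$ for the symmetric difference. For a set $S$ of vertices, $dS$ is the set of edges with exactly one endpoint in $S$. For a set $\sigma$ of edges, $d\sigma$ is the set of plaquettes containing an odd number of edges of $\sigma$, and $\partial\sigma$ is the set of vertices of odd degree in $\sigma$. We put $\sigma_A\coloneqq(-1)^{|\sigma\cap A|}$ and $\sigma_e\coloneqq\sigma_{\{e\}}$, and let $\partial p$ be the set of the four edges of a plaquette $p$.

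Distances are measured in the supremum norm. We let $B_r(v)$ be the box of radius $r$ around $v\in\Z^4$, and $B_r\coloneqq B_r(0)$. A cell \emph{meets} a set of vertices if one of its vertices is in that set. The set of edges meeting $B_r$ is denoted by $E_r$.

\subsection{The lattice Higgs model}
For $\beta,\kappa\ge0$, the fixed length lattice Higgs model on $B_N$ is the probability measure on pairs $(\sigma,\phi)$, with $\sigma$ a set of edges of $B_N$ and $\phi\in\{\pm1\}^{B_N}$, that is proportional to
\[
\exp\Bigl(2\beta\sum_p\sigma_{\partial p}+2\kappa\sum_{e=uv}\phi_u\sigma_e\phi_v\Bigr).
\]
The factors $2$ make the normalization agree with~\cite{F}, where both orientations of each cell are counted. We write $\langle\cdot\rangle_{\beta,\kappa}$ for the limit as $N\to\infty$.

Let $\langle\cdot\rangle_J$ be the Ising model on $\Z^4$ with coupling $J\coloneqq2\kappa$, free boundary conditions and spins $s_v$. We put $s_A\coloneqq\prod_{v\in A}s_v$, and $s_e\coloneqq s_us_v$ for an edge $e=uv$. Let $J_c=2\kappa_c$ be the critical coupling and $M_\kappa$ the spontaneous magnetization.

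\subsection{Wilson loops and Wilson lines}
A \emph{path} is a finite set $\gamma$ of edges with $|\partial\gamma|\in\{0,2\}$, and it is a \emph{loop} if $\partial\gamma=\emptyset$. It need not be connected. The \emph{Wilson line observable} is $L_\gamma\coloneqq\sigma_\gamma\prod_{v\in\partial\gamma}\phi_v$. With $e$ an arbitrary edge, we define
\[
H_\kappa(\gamma)\coloneqq\langle s_{\partial\gamma}\rangle_{2\kappa},\qquad
a_\kappa\coloneqq\langle e^{-4\kappa s_e}\rangle_{2\kappa},\qquad
\Theta_{\beta,\kappa}(\gamma)\coloneqq\exp\bigl(-2a_\kappa|\gamma|e^{-24\beta}\bigr).
\]
Note that $a_\kappa\ge e^{-4\kappa}$.

\subsection{Main results}

\begin{theorem}\label{thm:main}
For every $\kappa\ge0$ there is $K_0(\kappa)<\infty$ such that, for all $\beta\ge0$ and all paths $\gamma$,
\begin{equation}\label{eq:main}
\bigl|\langle L_\gamma\rangle_{\beta,\kappa}-\Theta_{\beta,\kappa}(\gamma)H_\kappa(\gamma)\bigr|\le K_0(\kappa)\,e^{-16\beta}.
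\end{equation}
Moreover, the following hold.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item $K_0$ can be chosen to be bounded on $[0,\kappa_c]\cup[\kappa_1,\infty)$ for every $\kappa_1>\kappa_c$.
\item As $\beta\to\infty$, the left-hand side of~\eqref{eq:main} tends to zero uniformly over all $\kappa\ge0$ and all $\gamma$.
\item For every $\kappa>\kappa_c$ and all large $\beta$, there is a square loop for which the left-hand side of~\eqref{eq:main} is at least $c(\kappa)e^{-16\beta}$, where $c(\kappa)>0$.
\end{enumerate}
\end{theorem}

When $|\gamma|$ is much larger than $e^{24\beta}/a_\kappa$, both terms in~\eqref{eq:main} are small. Above the critical point, the next theorem remains informative for such paths.

\begin{theorem}\label{thm:relative}
For every $\kappa_1>\kappa_c$ there are $\beta_0,K_1<\infty$ such that, for all $\kappa\ge\kappa_1$, all $\beta\ge\beta_0$ and all paths $\gamma$,
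\[
\Bigl|\log\frac{\langle L_\gamma\rangle_{\beta,\kappa}}{\Theta_{\beta,\kappa}(\gamma)H_\kappa(\gamma)}\Bigr|
\le K_1\Bigl(\one(\partial\gamma\ne\emptyset)\,e^{-24\beta}+a_\kappa|\gamma|\,e^{-40\beta}\Bigr).
\]
\end{theorem}

This estimate is false at $\kappa=\kappa_c$; see Remark~\ref{rem:false}.

\begin{remark}
Theorem~1.1 of~\cite{F} has the same leading order term.\footnote{In the arXiv version of that theorem, the exponent of $\Theta'_{\beta,\kappa}$ is printed with $\langle L_e\rangle_{\infty,\kappa,\infty}$ where its proof has the probability that $s_e=-1$. With the latter, $\Theta'_{\beta,\kappa}$ is our $\Theta_{\beta,\kappa}$.} It assumes that $\gamma$ runs along a rectangle, that $6\beta>\kappa$, and that $18^2e^{-4\kappa}(2+e^{-4\kappa})<1$. The last condition forces $\kappa>1.6$, while numerically $\kappa_c\approx0.075$. Its error is a multiple of $(e^{-4(\beta+\kappa/6)}+|\gamma|^{-1/2})^{1/4}$, which is larger than $e^{-2\beta}$ in that range.
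\end{remark}

\begin{remark}
We do not prove that $K_0(\kappa)$ stays bounded as $\kappa\downarrow\kappa_c$. The uniform statement~(ii) therefore comes without a rate. We also do not treat the groups $\Z_n$ with $n\ge3$, which are covered in~\cite{F} for large $\kappa$.
\end{remark}

\subsection{Applications}
Let $\gamma$ be a rectangular loop of width $\ell$ and height $2h$. Cut it into two halves $\gamma_1$ and $\gamma_2$ at the midpoints of its vertical sides. The \emph{Marcu--Fredenhagen ratio} is
\[
\rho(\ell,h)\coloneqq\frac{\langle L_{\gamma_1}\rangle_{\beta,\kappa}\langle L_{\gamma_2}\rangle_{\beta,\kappa}}{\langle L_\gamma\rangle_{\beta,\kappa}}.
\]
Its limit is expected to vanish in the free phase and to be positive in the Higgs phase. As observed in~\cite{F}, an additive estimate says nothing about this limit. We show that at large $\beta$ the change takes place at the Ising critical point.

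\begin{theorem}\label{thm:MF}
Fix $A\ge1$, and let $\ell,h\to\infty$ with $A^{-1}\le h/\ell\le A$.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item There are $c>0$ and $\beta_0(A)$ such that $\rho(\ell,h)\to0$ whenever $\beta\ge\beta_0(A)$ and $\kappa\le\kappa_c+ce^{-24\beta}$.
\item For every $\kappa>\kappa_c$ there are $\beta_0(\kappa)$ and $C(\kappa)$ such that, for $\beta\ge\beta_0(\kappa)$, the ratio $\rho(\ell,h)$ has a limit $\rho_{\beta,\kappa}>0$. The limit does not depend on $A$, and
\[
\bigl|\log\bigl(\rho_{\beta,\kappa}/M_\kappa^4\bigr)\bigr|\le C(\kappa)e^{-24\beta}.
\]
\end{enumerate}
\end{theorem}

\subsection{Relation to other work}
Leading order terms of Wilson loops were computed for pure gauge theories in~\cite{Cha,Cao}, and in the presence of a Higgs field in~\cite{FLV,Adh}. Cluster expansions, used for the pure theory in~\cite{FV}, have since given estimates with fixed parameters. Forsstr\"om~\cite{FMF} proved that the Marcu--Fredenhagen ratio has a positive limit if $\kappa$ is large or $\beta$ is small, and tends to zero if $\beta$ is large and $\kappa$ is small. She obtained precise asymptotics of Wilson lines in these regions in~\cite{Fpure,FOZ}. Eldridge, Forsstr\"om and Schweinhart~\cite{EFS} extended the phase transition of the ratio to Potts lattice Higgs models, in regions of the same kind. For very large $\kappa$ we use the expansion of~\cite{FMF,Fpure}, and in that range Theorems~\ref{thm:relative} and~\ref{thm:MF} are close to the results there. The new range at large $\beta$ is the interval between small and large $\kappa$, which contains $\kappa_c$.

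Several ideas in the proofs come from elsewhere. Resampling minimal vortices goes back to Chatterjee~\cite{Cha}. The random set $Q$ in Section~\ref{sec:sub} is the set of closed plaquettes in the representation of~\cite{EFS}. The space-time coarse graining of the random-cluster dynamics, and its use in a cluster expansion, follow Ott~\cite{Ott}; see also~\cite{DG}. The recursion in the proof of Proposition~\ref{prop:good} is of the type introduced in~\cite{MO} and adapted to the random-cluster model in~\cite{HS}. What we add in the supercritical phase is a way to localize the interaction between vortices and open clusters (Lemmas~\ref{lem:cut} and~\ref{lem:factor}).

\subsection{Structure of paper}
Section~\ref{sec:prel} collects the tools that we use. Section~\ref{sec:sub} treats $\kappa\le\kappa_c$ by correlation inequalities. In Section~\ref{sec:cg} we coarse grain the supercritical random-cluster model, and in Section~\ref{sec:exp} we use this to expand around $\beta=\infty$ for every $\kappa>\kappa_c$. The main results are proved in Section~\ref{sec:proofs}.

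\section{Preliminaries}\label{sec:prel}
Throughout the paper we write
\[
z\coloneqq e^{-4\beta},\qquad\eps\coloneqq z^6,\qquad y\coloneqq e^{-2J},\qquad\langle f;g\rangle\coloneqq\langle fg\rangle-\langle f\rangle\langle g\rangle.
\]
Note that $y^s=\cosh2J-s\sinh2J$ for $s=\pm1$, and that $a_\kappa=\langle y^{s_e}\rangle_J$.

\subsection{Vortices}
A finite set $\sigma$ of edges is \emph{closed} if $d\sigma=\emptyset$. In this case $\sigma=dS$ for a unique finite set $S$, and $S$ lies in every box that contains $\sigma$. A finite set of plaquettes is \emph{closed} if every $3$-cell contains an even number of its elements. Two plaquettes are adjacent if they lie in a common $3$-cell. We call a non-empty connected closed set of plaquettes a \emph{vortex}. The components of a closed set are vortices, and the vortices $d\{e\}$ are called \emph{minimal}.

By the Poincar\'e lemma~\cite[Lemma~2.2]{Cha}, for each vortex $\nu$ we can fix a set $\tau(\nu)$ of edges with $d\tau(\nu)=\nu$ that lies in $B_{|\nu|+1}(v)$ for some vertex $v$ of $\nu$. We take $\tau(d\{e\})=\{e\}$. For a closed set $\omega$, let $\tau(\omega)$ be the sum of $\tau(\nu)$ over its components. The next fact is well known.

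\begin{lemma}\label{lem:size}
A non-empty closed set $\omega$ of plaquettes is either a minimal vortex, in which case $|\omega|=6$, or satisfies $|\omega|\ge10$.
\end{lemma}

\begin{proof}
In the dual lattice, $\omega$ is a sum of boundaries of $3$-cubes, so $|\omega|$ is even. Consider the coordinate hyperplanes that bisect some square of $\omega$. Each square is bisected by exactly two of them. The section of $\omega$ by each of them is a non-empty $1$-cycle, so it has an even number of edges, at least four, in at least two directions. Hence there are at least three such hyperplanes, and $|\omega|\ge6$.

If $|\omega|\le8$, then some section has exactly four edges. Thus $\omega$ contains four faces of a cube, and adding the boundary of this cube lowers $|\omega|$ by at least two. So $\omega$ is the boundary of a cube if $|\omega|=6$, and the sum of two such boundaries if $|\omega|=8$. The latter is impossible, since two cubes share at most one face.
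\end{proof}

\subsection{Correlation inequalities}
A \emph{ferromagnet} is a measure on a subgroup of $\{\pm1\}^I$, with $I$ finite, that is proportional to $\exp(\sum_AJ_A\sigma_A)$ with all $J_A\ge0$. Griffiths' inequalities state that $\langle\sigma_A\rangle\ge0$ and $\langle\sigma_A;\sigma_B\rangle\ge0$. They imply that $\langle\sigma_A\rangle$ increases when a coupling is raised or the subgroup is made smaller. If $\langle\cdot\rangle$ is obtained from $\langle\cdot\rangle'$ in this way, then by~\cite{Leb77},
\begin{equation}\label{eq:leb}
\langle\sigma_A\sigma_B\rangle-\langle\sigma_A\sigma_B\rangle'\ge\bigl|\langle\sigma_A\rangle\langle\sigma_B\rangle'-\langle\sigma_A\rangle'\langle\sigma_B\rangle\bigr|.
\end{equation}

\subsection{The Ising and random-cluster models}
Let $\varphi^1_r$ and $\varphi^0_r$ be the random-cluster measures on $E_r$ with cluster weight $2$ and edge parameter $1-y$, with all other edges open and closed respectively. Let $\varphi$ be the limit of $\varphi_r^1$. We identify a configuration $\xi$ with its set of open edges. We use the following results on $\Z^4$.

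\begin{enumerate}[label=\textnormal{(I\arabic*)}]
\item\label{I1} For every $J$, the free and plus states agree on even functions, and $M_{\kappa_c}=0$~\cite{Bod06,ADS}. Also, $\langle s_us_v\rangle_J$ is at least $M_\kappa^2$ and tends to $M_\kappa^2$ as $|u-v|\to\infty$.
\item\label{I2} For $J\le J_c$ we have $\langle s_us_v\rangle_J\le C(1+|u-v|)^{-2}$, by the infrared bound~\cite{FSS}; see~\cite[Section~1]{DP}. Lebowitz' inequality~\cite{Leb74} states that
\[
\langle s_{x_1}s_{x_2};s_us_v\rangle\le\langle s_{x_1}s_u\rangle\langle s_{x_2}s_v\rangle+\langle s_{x_1}s_v\rangle\langle s_{x_2}s_u\rangle.
\]
Hence $\langle s_A;s_e\rangle\le C(1+\dist(e,A))^{-4}$ for every pair $A$ of vertices, whenever all edge couplings lie in $[0,J_c]$.
\item\label{I3} The correlation length at $J_c-\delta$ is $\delta^{-1/2+o(1)}$~\cite[Theorem~1.6]{DP}. By supermultiplicativity, $\langle s_0s_{\ell\mathbf e_1}\rangle_{J_c-\delta}\le\exp(-\delta^{3/5}\ell)$ for all small $\delta>0$ and all $\ell$.
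\item\label{I4} If $J>J_c$ and $e$ is an edge at the origin, then $\delta(r)\coloneqq\varphi^1_r(e\in\xi)-\varphi^0_r(e\in\xi)$ decays faster than any power of $r$~\cite[Proposition~1.5]{DGR}.
\item\label{I5} If $J>J_c$, then with $\varphi$-probability at least $1-e^{-ck}$ the restriction of $\xi$ to $B_k$ has a cluster that touches all faces of $B_k$ and contains every open path in $B_k$ of diameter at least $k$. This follows from~\cite{Pis,Bod05}; see~\cite[Section~3.1]{DGR}.
\end{enumerate}

\subsection{Cluster expansions}\label{sec:KP}
Consider a graph of maximal degree $\Delta$. A \emph{polymer} is a finite non-empty connected set of vertices. Two polymers are \emph{compatible} if they are disjoint and not adjacent. Given absolutely summable complex weights $w(X)$, let $\Xi$ be the sum of $\prod w(X)$ over all families of pairwise compatible polymers.

By~\cite{KP} (see also~\cite[Chapter~5]{FrV}), there is $\alpha=\alpha(\Delta)$ such that, if $|w(X)|\le e^{-\alpha|X|}$ for all $X$, then
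\begin{equation}\label{eq:KP}
\Xi=\exp\sum_{\cC}\Psi(\cC),\qquad\text{and}\qquad\sum_{\cC\ni b}|\Psi(\cC)|\,e^{\|\cC\|}\le1\quad\text{for every vertex }b.
\end{equation}
Here $\cC$ ranges over \emph{polymer clusters}, that is, finite multisets of polymers with connected union. The size $\|\cC\|$ is the sum of the sizes of its polymers, and $\Psi(\cC)$ is a combinatorial constant times the product of their weights. The bound holds for the weights $e^{-\alpha|X|}$ themselves, so we may use dominated convergence in these sums.

\subsection{Unitary gauge and boundary conditions}
The change of variables $\sigma_e\mapsto\phi_u\sigma_e\phi_v$ turns $L_\gamma$ into $\sigma_\gamma$ and the measure into the ferromagnet proportional to $z^{|d\sigma|}y^{|\sigma|}$. We work in this gauge from now on.

For a finite set $\Lambda$ of plaquettes, let $\mu_{N,\Lambda}$ be the measure proportional to $z^{|d\sigma|}y^{|\sigma|}$ on the sets $\sigma\subseteq E_N$ with $d\sigma\subseteq\Lambda$, where $d$ is taken in $\Z^4$. By Griffiths' inequalities, $\mu_{N,\Lambda}[\sigma_A]$ decreases in $N$ and $\Lambda$. Its limit $\langle\sigma_A\rangle^+_{\beta,\kappa}$ defines the plus state. Writing $\sigma=\tau(d\sigma)+dS$ and using~\ref{I1}, we get
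\begin{equation}\label{eq:Z}
\lim_{N\to\infty}\mu_{N,\Lambda}[\sigma_\gamma]=\frac{Z_\Lambda(\gamma,z)}{Z_\Lambda(\emptyset,z)},\qquad
Z_\Lambda(\gamma,z)\coloneqq\sum_{\omega\subseteq\Lambda\text{ closed}}z^{|\omega|}\,\tau(\omega)_\gamma\Bigl\langle s_{\partial\gamma}\prod_{e\in\tau(\omega)}y^{s_e}\Bigr\rangle_J.
\end{equation}
The terms of this sum do not depend on the choice of $\tau$.

\begin{lemma}\label{lem:bc}
If $\beta>0$ and $\kappa\ge0$, then $\langle L_\gamma\rangle_{\beta,\kappa}=\lim_{\beta'\uparrow\beta}\langle\sigma_\gamma\rangle^+_{\beta',\kappa}$ for every path $\gamma$.
\end{lemma}

\begin{proof}
The free and plus states are translation invariant Gibbs measures for the same interaction, and the correlations of the former are at most those of the latter. The pressure is convex in $\beta$, and hence differentiable outside a countable set. At a point of differentiability the two states have the same mean plaquette energy~\cite[Theorem~16.14]{Geo}, so they agree on every $\sigma_{\partial p}$. Fix such a $\beta$.

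Suppose that the states agree on $\sigma_A$ and $\sigma_B$, and that $\langle\sigma_A\rangle>0$. Applying~\eqref{eq:leb} to $A$ and $A+B$ shows that they agree on $\sigma_{A+B}$. Since $\langle\sigma_{\partial p}\rangle>0$, they agree on all loops. Flipping the edge $e$ shows that in any Gibbs measure
\[
\cosh2J-\langle\sigma_e\rangle\sinh2J=\langle y^{\sigma_e}\rangle=\Bigl\langle\,\prod_{p\ni e}z^{\sigma_{\partial p}}\Bigr\rangle,
\]
and the right-hand side is a linear combination of loop expectations. If $\kappa>0$, the states therefore agree on $\sigma_e$, which has positive expectation, and hence on every $\sigma_A$. If $\kappa=0$, both vanish on open paths by gauge invariance.

Finally, $\langle L_\gamma\rangle_{\beta,\kappa}$ is an increasing limit of continuous non-decreasing functions of $\beta$, so it is left-continuous. Since $\langle\sigma_\gamma\rangle^+_{\beta,\kappa}$ is non-decreasing in $\beta$, the conclusion follows.
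\end{proof}

Consequently, a bound that is continuous in $\beta$ may be proved for $\mu_{N,\Lambda}$, with first $N$ and then $\Lambda$ tending to infinity.

\section{The subcritical and critical regime}\label{sec:sub}
In this section $c$ and $C$ are absolute constants and $z$ is sufficiently small. We prove the following two propositions.

\begin{proposition}\label{prop:sub}
If $\kappa\le\kappa_c$, then $|\langle L_\gamma\rangle_{\beta,\kappa}-\Theta_{\beta,\kappa}(\gamma)H_\kappa(\gamma)|\le Cz^4$ for every path $\gamma$.
\end{proposition}

\begin{proposition}\label{prop:perimeter}
For every $\kappa\ge0$ and every loop $\gamma$, we have $\langle L_\gamma\rangle_{\beta,\kappa}\ge e^{-C\eps|\gamma|}$.
\end{proposition}

\subsection{A set containing all vortices}
Let $\sigma\sim\mu_{N,\Lambda}$. Let $Q$ be obtained from $d\sigma$ by adding each other plaquette of $\Lambda$ independently with probability $z$. We write $\PP$ and $\E$ for the joint law.

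\begin{lemma}\label{lem:Q}
Given $Q$, the law of $\sigma$ is the ferromagnet proportional to $y^{|\sigma|}$ on the group $\{\sigma\subseteq E_N\colon d\sigma\subseteq Q\}$. The set $Q$ is stochastically dominated by Bernoulli percolation with parameter $2z$.
\end{lemma}

\begin{proof}
The joint weight is $z^{|Q|}(1-z)^{|\Lambda\setminus Q|}y^{|\sigma|}\one(d\sigma\subseteq Q)$, which gives the first claim. Let $Z(Q)$ be the partition function of this ferromagnet. For $p\notin Q$, the ratio $Z(Q)/Z(Q\cup\{p\})$ is the probability that $\sigma_{\partial p}=1$ in a ferromagnet, so it is at least $1/2$. Hence the conditional probability that $p\in Q$, given all other plaquettes, is at most $2z/(1+z)$.
\end{proof}

For each component $Q'$ of $Q$ with $|Q'|\ge6$, take a box of radius $3|Q'|$ centered at a vertex of $Q'$. It contains $\tau(\nu)$ for every vortex $\nu\subseteq Q'$. Let $R$ be the union of these boxes, and assume that $N$ is so large that $R\subseteq B_N$ for every $Q$. There are at most $C^j$ connected sets of $j$ plaquettes containing a given plaquette. Lemma~\ref{lem:Q} therefore gives
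\begin{equation}\label{eq:peierls}
\PP(v\in R)\le C\eps,\qquad
\PP\bigl(e\in\tau(\nu)\text{ for some vortex }\nu\subseteq Q\text{ with }|\nu|\ge10\bigr)\le Cz^{10}.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:perimeter}]
We always have $\E[\sigma_\gamma\mid Q]\ge0$. If no vortex $\nu\subseteq Q$ satisfies $\tau(\nu)\cap\gamma\ne\emptyset$, then $\sigma_\gamma=1$. By Lemma~\ref{lem:Q} and Harris' inequality, this event has probability at least
\[
\prod_{\nu\colon\tau(\nu)\cap\gamma\ne\emptyset}\bigl(1-(2z)^{|\nu|}\bigr)\ge e^{-C\eps|\gamma|}.\qedhere
\]
\end{proof}

\subsection{Comparison with the Ising model}
Write $\sigma+\tau(d\sigma)=dS$ with $S$ finite. Let $\ts_v\coloneqq-1$ for $v\in S$, and $\ts_v\coloneqq1$ otherwise. Then $\sigma_e=\ts_e$ for every edge $e$ that does not meet $R$. Put $\eta\coloneqq\eps\log(1/\eps)$.

\begin{lemma}\label{lem:compare}
Let $\kappa\le\kappa_c$, and let each of $A$ and $B$ be empty or a pair of vertices. For all large $N$,
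\[
\langle s_A\rangle_J\langle s_B\rangle_J-C\eta\le\E[\ts_A\ts_B]\le\langle s_As_B\rangle_J+C\eta.
\]
\end{lemma}

\begin{proof}
By~\eqref{eq:peierls}, we may discard the event that $R$ intersects $A\cup B$. Condition on $Q$.

We first check that for $v\notin R$ the map $\sigma\mapsto\ts_v$ is a character of the group in Lemma~\ref{lem:Q}. Let $\omega,\omega'\subseteq Q$ be closed. In the sum $\tau(\omega)+\tau(\omega')+\tau(\omega+\omega')$, the terms coming from one component $Q'$ add up to a closed set of edges in the box of $Q'$. The whole sum is therefore $dS'$ for some $S'\subseteq R$, and this proves the claim. Griffiths' inequalities thus apply to the spins $\ts_v$ with $v\notin R$.

Restricting to the subgroup $d\sigma=\emptyset$ bounds $\E[\ts_A\ts_B\mid Q]$ from above by the Ising correlation in $B_N$ with plus boundary conditions. By~\ref{I1}, the upper bound follows.

For the lower bound, we have $\E[\ts_A\ts_B\mid Q]\ge\E[\ts_A\mid Q]\,\E[\ts_B\mid Q]$. Let $U$ be the set of vertices within distance $1/\eps$ of $A$. Remove the couplings on $dU$ and on all edges meeting $R$. The map $\sigma\mapsto(\ts_v)_{v\in B_N\setminus R}$ is a surjective homomorphism, so $\ts$ then becomes the free Ising model on $U\setminus R$. The same model is obtained from $\langle\cdot\rangle_J$ by lowering to zero the couplings on the finite set
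\[
D\coloneqq dU\cup\{e\subseteq U\colon e\text{ meets }R\}.
\]
Integrating the derivative in these couplings and using~\ref{I2}, we get
\[
\E[\ts_A\mid Q]\ge\langle s_A\rangle_J-C\sum_{e\in D}(1+\dist(e,A))^{-4}.
\]
The edges of $dU$ contribute at most $C\eps^{-3}\eps^4$ to the sum. By~\eqref{eq:peierls}, the expected contribution of the other edges is at most $C\eta$. The same argument applies to $B$, and all conditional expectations involved lie in $[0,1]$. This gives the lower bound.
\end{proof}

\subsection{A proof of Proposition~\ref{prop:sub}}
Take $\Lambda$ large enough to contain $d\{e\}$ for all $e\in\gamma$, and then take $N$ large. Put
\[
\lambda\coloneqq\eps|\gamma|,\qquad Y\coloneqq2\eps\sum_{e\in\gamma}y^{\ts_e},\qquad Y_0\coloneqq2a_\kappa\lambda.
\]
Since $J\le J_c$, both $Y$ and $Y_0$ are at least $c\lambda$.

\emph{Step 1: resampling.} Let $I$ be the set of $e\in\gamma$ for which $d\{e\}$ is a component of $d\sigma$, and let $\sigma'\coloneqq\sigma+I$. Let $\gamma^*$ be the set of $e\in\gamma$ for which $d\{e\}$ is disjoint from and not adjacent to $d\sigma'$. Given $\sigma'$, the set $I$ is a hard-core gas on $\gamma^*$ with activities $w_e=\eps y^{\sigma'_e}$, in which two edges exclude each other if their minimal vortices intersect or are adjacent. Let $\Xi(w)$ be its partition function. By~\eqref{eq:KP},
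\[
\E[\sigma_\gamma\mid\sigma']=\sigma'_\gamma\,\frac{\Xi(-w)}{\Xi(w)}\eqqcolon\sigma'_\gamma e^{-Y'},\qquad
0\le Y'=2\sum_{e\in\gamma^*}w_e+O(\eps\lambda).
\]
Let $n_R$ be the number of edges of $\gamma$ that meet $R$, so that $\E n_R\le C\lambda$. Every other edge $e\in\gamma$ lies in $\gamma^*$ and satisfies $\sigma'_e=\ts_e$. Hence $|Y-Y'|\le C\eps(n_R+\lambda)$, and $Y'\ge c\lambda$ when $n_R\le|\gamma|/2$. By Markov's inequality, $\PP(n_R>|\gamma|/2)\le C\eps$. Therefore
\[
\E\bigl|e^{-Y}-e^{-Y'}\bigr|\le C\eps+C\eps\lambda e^{-c\lambda}\le C\eps.
\]
Next, $\sigma'_\gamma=\ts_{\partial\gamma}$ unless $d\sigma$ has a non-minimal component $\nu$ with $\tau(\nu)\cap\gamma\ne\emptyset$. By Lemma~\ref{lem:size} and~\eqref{eq:peierls}, this has probability at most $C|\gamma|z^{10}=C\lambda z^4$. Since $e^{-Y}\le e^{-c\lambda}$, we conclude that
\begin{equation}\label{eq:step1}
\E[\sigma_\gamma]=\E\bigl[\ts_{\partial\gamma}\,e^{-Y}\bigr]+O(z^4).
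\end{equation}

\emph{Step 2: concentration.} We have $Y-Y_0=-2\eps\sinh(2J)\sum_{e\in\gamma}(\ts_e-\langle s_e\rangle_J)$. By~\ref{I2}, $\sum_{e\in\gamma}\langle s_A;s_e\rangle_J\le C\log(2+|\gamma|)$ for every pair $A$. Lemma~\ref{lem:compare} now gives $\E[\ts_{\partial\gamma}]=H_\kappa(\gamma)+O(\eta)$, and
\begin{align*}
\bigl|\E[\ts_{\partial\gamma}(Y-Y_0)]\bigr|&\le C\eps\bigl(\eta|\gamma|+\log(2+|\gamma|)\bigr),\\
\E\bigl[(Y-Y_0)^2\bigr]&\le C\eps^2\bigl(\eta|\gamma|^2+|\gamma|\log(2+|\gamma|)\bigr).
\end{align*}
Both right-hand sides are at most $C\eta(1+\lambda)^2$. By Taylor's theorem,
\[
\bigl|e^{-Y}-e^{-Y_0}(1-Y+Y_0)\bigr|\le(Y-Y_0)^2e^{-c\lambda}.
\]
Thus $\E[\ts_{\partial\gamma}e^{-Y}]=e^{-Y_0}H_\kappa(\gamma)+O(\eta)$. Since $\eta\le Cz^4$, the proposition follows from~\eqref{eq:step1} and Lemma~\ref{lem:bc}.\qed

\section{Coarse graining the supercritical random-cluster model}\label{sec:cg}
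In this section we assume that $\kappa>\kappa_c$.

\subsection{Regular vertices}
Fix an integer $k\ge1$. A vertex is \emph{long} in $\xi$ if an open path joins it to a vertex at distance $k$. We say that $\xi$ is \emph{regular at} $v$ if $B_k(v)$ contains a long vertex and any two long vertices of $B_{2k}(v)$ are joined by an open path in $B_{3k}(v)$. This depends only on the edges in $B_{3k}(v)$.

Suppose that the event in~\ref{I5} holds in $B_k(u)$ for all $u\in B_{2k}(v)$. Then the crossing clusters of neighboring boxes intersect, their vertices are long, and each long $u\in B_{2k}(v)$ lies in the crossing cluster of $B_k(u)$. Hence
\begin{equation}\label{eq:reg}
\varphi(\xi\text{ is not regular at }v)\le Ck^4e^{-ck}.
\end{equation}

\begin{lemma}\label{lem:cut}
Let $\sigma$ be a finite set of edges disjoint from $\xi$. Let $\cG$ be a set of vertices such that, for every $v\in\cG$, the configuration $\xi$ is regular at $v$ and $B_{3k}(v)$ contains no plaquette of $d\sigma$. Then there is a finite set $S$, which is a union of clusters of $\xi$ and lies within distance $k$ of $\cG$, such that no edge of $\sigma+dS$ has both endpoints in $\cG$.
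\end{lemma}

\begin{proof}
For $v\in\cG$, there is a function $g_v\colon B_{3k}(v)\to\Z_2$ whose value changes exactly across the edges of $\sigma$. It is constant along open paths, so by regularity we can normalize it to vanish on the long vertices of $B_{2k}(v)$. Suppose that $u,v\in\cG$ and $|u-v|\le k$. Then $g_u$ and $g_v$ both vanish at a long vertex of $B_k(v)$, so they agree on the intersection of their domains, which is a box.

Let $S$ be the union of the clusters of those $v\in\cG$ with $g_v(v)=1$. Such a vertex $v$ is not long, so its cluster lies in $B_k(v)$. It is also within distance $3k$ of $\sigma$, so $S$ is finite. If $u\in\cG$ is in the cluster of $v$, then $g_u(u)=g_v(u)=g_v(v)=1$. Hence $\one_S(u)=g_u(u)$ for all $u\in\cG$. For an edge $uv$ with $u,v\in\cG$ we get $\one_S(u)+\one_S(v)=g_v(u)+g_v(v)$ in $\Z_2$. Thus $uv\in dS$ if and only if $uv\in\sigma$.
\end{proof}

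\subsection{The heat-bath dynamics}
An edge $e$ is a \emph{bridge} for $\xi$ if there is a finite closed set $\sigma\ni e$ with $\sigma\cap\xi\subseteq\{e\}$. Equivalently, in $\xi\setminus\{e\}$ one endpoint of $e$ lies in a finite cluster that does not contain the other.

Give each edge an independent Poisson clock of rate one on $\mathbb R$, and give each ring an independent uniform label in $[0,1]$. We call these data the \emph{marks}. When its clock rings, an edge is declared open if the label is at most $(1-y)/(1+y)$ in case the edge is a bridge, and at most $1-y$ in case it is not. Otherwise it is declared closed. This rule is monotone in $\xi$. When it is run on $E_r$ with all other edges kept open or closed, it has the stationary measure $\varphi_r^1$ or $\varphi_r^0$ respectively~\cite[Chapter~8]{Gri}.

Let $\xi^N_t$ be the stationary process for $\varphi^1_N$, constructed from the marks by coupling from the past. It decreases in $N$ to a process $\xi_t$, which has law $\varphi$ at each time. An edge is a bridge for $\xi_t$ if and only if it is a bridge for $\xi_t^N$ for all large $N$. Hence $\xi_t$ also follows the update rule.

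The \emph{upper chain} on $E_r$ starts with all edges open and keeps the edges outside $E_r$ open. The \emph{lower chain} is defined in the same way with closed edges. By monotonicity, $\xi_t$ lies between them.

\subsection{Good blocks}
Let $n\coloneqq10k$, $T>0$ and $D_i\coloneqq ni+\{0,\dots,n-1\}^4$. The \emph{block} $(i,j)\in\Z^4\times\{0,1,\dots\}$ is the set $D_i\times(-(j+1)T,-jT]$. Edges and plaquettes are assigned to the set $D_i$ containing their lowest corner. Two blocks are adjacent if their indices are at distance one.

Run the upper and lower chains on $ni+E_{3n}$ from time $-(j+2)T$. The block $(i,j)$ is \emph{good} if, at all times in $[-(j+1)T,-jT]$, the two chains agree on $ni+E_{2n}$ and are regular at every vertex of $D_i$. Otherwise it is \emph{bad}. Whether a block is good depends only on the marks in blocks within distance $4$. On a good block, $\xi_t$ equals the common value of the two chains. For a set $K$ of blocks, let $K^+$ be the set of blocks within distance $5$ of $K$.

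\begin{proposition}\label{prop:good}
For every $\kappa>\kappa_c$ and $q>0$ there are $k$ and $T$ such that each block is bad with probability at most $q$, for all hopping parameters in a neighborhood of $\kappa$.
\end{proposition}

\begin{proposition}\label{prop:local}
Let $K$ be a finite set of blocks. On the event that all blocks outside $K$ that are adjacent to $K$ are good, the restriction of $(\xi_t)$ to $K$ and the adjacent blocks is a function of the marks in $K^+$.
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{prop:good}]
Let $e$ be an edge at the origin. Let $\psi(r,t)$ be the probability that the upper and lower chains on $E_r$ differ at $e$ after time $t$. It decreases in $r$ and $t$, and tends to $\delta(r)$ as $t\to\infty$. We claim that
\begin{equation}\label{eq:rec}
\psi(2r,2t)\le\delta(r)+2|E_r|\,\psi(r,t)^2.
\end{equation}
Let $\zeta^+\supseteq\zeta^-$ be the restrictions to $E_r$ of the two chains on $E_{2r}$ after time $t$. They differ with probability at most $|E_r|\psi(r,t)$. Let $h^+(\zeta)$ and $h^-(\zeta)$ be the probabilities that $e$ is open after running the dynamics on $E_r$ for time $t$ from $\zeta$, with open and closed exterior respectively. These functions are increasing, and all their values lie in one interval of length $\psi(r,t)$. Hence
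\[
\psi(2r,2t)\le\E\bigl[h^+(\zeta^+)-h^-(\zeta^-)\bigr]\le\E\bigl[h^+(\zeta^-)-h^-(\zeta^+)\bigr]+2|E_r|\,\psi(r,t)^2.
\]
The law of $\zeta^-$ is dominated by $\varphi^1_r$, and the law of $\zeta^+$ dominates $\varphi^0_r$. By stationarity, the last expectation is at most $\delta(r)$. This proves~\eqref{eq:rec}.

By~\ref{I4}, we can choose a large multiple $r_0$ of $10$, and then $t_0$, such that $\psi(r_0,t_0)\le r_0^{-20}$. By~\eqref{eq:rec} and induction, $\psi(n,T)\le n^{-20}$ for $n=2^mr_0$, $T=2^mt_0$ and all $m\ge0$. Together with~\eqref{eq:reg}, this shows that the condition defining a good block fails at any fixed time, at least $T$ after the start of the chains, with probability at most $Cn^{-16}$.

After the first time at which the condition fails, no clock in $ni+E_{2n}$ rings during the next $1/|E_{2n}|$ time units with probability $e^{-1}$. Comparing with the expected total time of failure, we see that a block is bad with probability at most $C|E_{2n}|(T+1)n^{-16}$. This tends to zero as $m\to\infty$. For fixed $k$ and $T$ the probability is continuous in $\kappa$, since only the marks in a bounded region are involved.
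\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:local}]
The process on the adjacent good blocks is determined by the marks in $K^+$. We go through the finitely many rings in $K$ in chronological order. Consider a ring of $e$ at time $t$ in a block $(i,j)\in K$. Let $V$ be the set of vertices within distance $3k$ of $\bigcup_{(i',j)\in K}D_{i'}$. The states of the edges meeting $V$ just before time $t$ are already known. It is enough to show that they decide whether $e$ is a bridge.

Let $\cG$ be the set of vertices at distance one from $V$. Each $v\in\cG$ lies in a good block, and $B_{3k}(v)$ does not contain $e$, so $\xi_t\setminus\{e\}$ is regular at $v$. Suppose that $\sigma$ witnesses that $e$ is a bridge. Lemma~\ref{lem:cut}, applied to $\xi_t\setminus\{e\}$, gives a witness $\sigma+dS$ with no edge inside $\cG$. A plaquette meeting $V$ has all its vertices in $V\cup\cG$. Hence the edges of $\sigma+dS$ that meet $V$ form a closed set, and this set is again a witness.
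\end{proof}

\section{An expansion around $\beta=\infty$}\label{sec:exp}
The purpose of this section is to prove the following result.

\begin{proposition}\label{prop:analytic}
Let $\kappa_1>\kappa_c$. There are $z_0,C>0$ such that the following hold for all $\kappa\ge\kappa_1$ and all paths $\gamma$.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item As $\Lambda$ increases to the set of all plaquettes, $\log\bigl(Z_\Lambda(\gamma,z)/(H_\kappa(\gamma)Z_\Lambda(\emptyset,z))\bigr)$ converges uniformly on the complex disc $|z|<z_0$ to an analytic function $F_\gamma$. We have $F_\gamma(0)=0$ and $|F_\gamma|\le Ca_\kappa|\gamma|$.
\item $\sinh(2J)\sum_e\langle s_{\partial\gamma};s_e\rangle_J\le CH_\kappa(\gamma)$, where the sum is over all edges of $\Z^4$.
\end{enumerate}
\end{proposition}

In Sections~\ref{sec:fact}--\ref{sec:moderate}, the hopping parameter ranges over a small neighborhood of a fixed value above $\kappa_c$, and constants may depend on this neighborhood.

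\subsection{Factorization}\label{sec:fact}
For a closed set $\omega$ of plaquettes, let
\[
\cS(\omega,\xi)\coloneqq\{\sigma\text{ finite}\colon d\sigma=\omega,\ \sigma\cap\xi=\emptyset\}.
\]
If this set is non-empty and $\sigma_\gamma$ is constant on it, let $\chi_\gamma(\omega,\xi)$ be that constant. Otherwise let $\chi_\gamma(\omega,\xi)\coloneqq0$.

Let $\xi$ be Bernoulli percolation with parameter $1-y$ on $E_N$, with all other edges open. Then $y^{|\sigma|}$ is the probability that a set $\sigma\subseteq E_N$ is disjoint from $\xi$. The set $\cS(\omega,\xi)$ is empty or a coset of the group $\cS(\emptyset,\xi)$. The order of this group is $2$ raised to the number of finite clusters, which is the weight defining $\varphi_N^1$. It follows that
\[
\sum_{\sigma\subseteq E_N\colon d\sigma=\omega}y^{|\sigma|}\sigma_\gamma\Big/\sum_{\sigma\subseteq E_N\colon d\sigma=\emptyset}y^{|\sigma|}=\E\bigl[\chi_\gamma(\omega,\xi_0^N)\bigr].
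\]
The sets $\cS(\omega,\xi_0^N)$ increase to $\cS(\omega,\xi_0)$. Letting $N\to\infty$, we obtain
\begin{equation}\label{eq:FK}
Z_\Lambda(\gamma,z)=\E\sum_{\omega\subseteq\Lambda\text{ closed}}z^{|\omega|}\chi_\gamma(\omega,\xi_0).
\end{equation}

Let $\alpha$ be the constant of Section~\ref{sec:KP} for the graph of blocks. Fix $\theta>0$ such that $3\theta^{1/11^5}\le e^{-\alpha-3^5-1}$. Apply Proposition~\ref{prop:good} with $q=\theta^{9^5}$. Blocks at distance at least $9$ are independent, so
\begin{equation}\label{eq:bad}
\PP(\text{all blocks in }A\text{ are bad})\le\theta^{|A|}
\end{equation}
for every finite set $A$. In particular, all components of bad blocks are almost surely finite.

A block $(i,0)$ is a \emph{seed} of $\omega$ if a plaquette of $\omega$ is assigned to $D_i$. Let $\cR$ be the set of blocks $(i,0)$ with $D_i\cap\partial\gamma\ne\emptyset$. Let $\cM(\omega)$ consist of $\cR$, the seeds of $\omega$ and all bad blocks. For a component $K$ of $\cM(\omega)$, let $\omega_K$ be the part of $\omega$ assigned to $K$. It is closed, since adjacent plaquettes are assigned to equal or adjacent blocks.

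For a finite set $K$ of blocks, let $V_K$ be the set of vertices within distance $3k$ of $\bigcup_{(i,0)\in K}D_i$. Let $\cS^K(\omega)$ consist of those $\sigma\in\cS(\omega,\xi_0)$ all of whose edges meet $V_K$. Define $\chi^K_\gamma(\omega)$ from $\cS^K(\omega)$ in the same way as $\chi_\gamma$.

\begin{lemma}\label{lem:factor}
We have $\chi_\gamma(\omega,\xi_0)=\prod_K\chi^K_\gamma(\omega_K)$, where $K$ ranges over the components of $\cM(\omega)$.
\end{lemma}

\begin{proof}
A factor equals $1$ if $\omega_K=\emptyset$ and no edge of $\gamma$ meets $V_K$, so the product is finite. Any finite sum $\sum_K\sigma^K$ with $\sigma^K\in\cS^K(\omega_K)$ for all $K$ belongs to $\cS(\omega,\xi_0)$.

Conversely, let $\sigma\in\cS(\omega,\xi_0)$. Lemma~\ref{lem:cut} applies with $\cG$ the complement of $\bigcup_KV_K$. The resulting set $S$ avoids $\partial\gamma$, so $(\sigma+dS)_\gamma=\sigma_\gamma$. Every edge of $\sigma+dS$ meets some $V_K$, and the sets $V_K$ are at distance more than $4k$ from each other. Hence $\sigma+dS=\sum_K\sigma^K$ with $\sigma^K\in\cS^K(\omega_K)$.

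The set of values of $\sigma_\gamma$ on $\cS(\omega,\xi_0)$ is therefore the product of its sets of values on the $\cS^K(\omega_K)$. This gives the lemma.
\end{proof}

\subsection{Polymers}
Let $K$ be a finite connected set of blocks, and let $\omega\subseteq\Lambda$ be a closed set whose seeds lie in $K$. Define
\[
f(K,\omega)\coloneqq z^{|\omega|}\,\one\bigl(K\text{ is a component of }\cM(\omega)\bigr)\bigl(\chi^K_\gamma(\omega)-\one(\omega=\emptyset,\ K\cap\cR=\emptyset)\bigr).
\]
Since $\chi_\gamma^K(\emptyset)\in\{0,1\}$, we have $|f(K,\omega)|\le|z|^{|\omega|}$. By Proposition~\ref{prop:local}, $f(K,\omega)$ is a function of the marks in $K^+$.

In Lemma~\ref{lem:factor}, write $\chi^K_\gamma=1+(\chi^K_\gamma-1)$ for the components that contain no seed and no block of $\cR$, and expand the product. This gives
\begin{equation}\label{eq:families}
\sum_\omega z^{|\omega|}\chi_\gamma(\omega,\xi_0)=\sum\prod_mf(K_m,\omega_m).
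\end{equation}
The last sum is over finite families of pairs $(K_m,\omega_m)$ in which the sets $K_m$ are pairwise compatible and cover $\cR$. Indeed, for such a family, each $K_m$ is a component of $\cM(\omega_m)$ if and only if each $K_m$ is a component of $\cM(\sum_{m'}\omega_{m'})$. The number of non-zero terms is bounded in terms of $\Lambda$ and $\gamma$.

For a polymer $X$ in the graph of blocks, let $w_\gamma(X)$ be the sum of $\E\prod_mf(K_m,\omega_m)$ over the families in which the $K_m$ are pairwise compatible, cover $\cR\cap X$, and satisfy $\bigcup_mK_m^+=X$. Group the terms of~\eqref{eq:families} according to the components of $\bigcup_mK_m^+$. Marks in disjoint sets of blocks are independent, so~\eqref{eq:FK} becomes
\begin{equation}\label{eq:polymer}
Z_\Lambda(\gamma,z)=\sum_{\cX}\prod_{X\in\cX}w_\gamma(X),
\end{equation}
where $\cX$ ranges over the families of pairwise compatible polymers that cover $\cR$.

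We say that $X$ \emph{touches} $\gamma$ if it contains a block $(i,0)$ such that $D_i$ contains a vertex of $\gamma$. By construction,
\begin{equation}\label{eq:touch}
w_{\gamma+\gamma'}(X)=w_\gamma(X)\quad\text{if }X\text{ does not touch }\gamma'.
\end{equation}
Moreover, $w_\gamma(X)=0$ unless $X$ touches $\gamma$ or contains a block to which a plaquette of $\Lambda$ is assigned. Each weight is a polynomial in $z$, and does not depend on $\Lambda$ once $\Lambda$ is large.

\begin{lemma}\label{lem:weights}
Let $z_1>0$ satisfy $(1+z_1)^{6n^4}-1\le\theta$. If $|z|\le z_1$, then
\[
|w_\gamma(X)|\le\theta^{-|\cR\cap X|}e^{-(\alpha+3^5+1)|X|}.
\]
\end{lemma}

\begin{proof}
A family is determined by $A\coloneqq\bigcup_mK_m$ and $\omega\coloneqq\sum_m\omega_m$, and we have $|A|\ge|X|/11^5$. Let $A'\subseteq A$ be the set of seeds of $\omega$. Each $D_i$ has $6n^4$ plaquettes assigned to it, so the sum of $|z|^{|\omega|}$ over all $\omega$ with a given set $A'$ of seeds is at most $\theta^{|A'|}$. The product of the $f(K_m,\omega_m)$ vanishes unless all blocks in $A\setminus(A'\cup\cR)$ are bad. There are at most $3^{|X|}$ pairs $(A,A')$, so~\eqref{eq:bad} gives $|w_\gamma(X)|\le3^{|X|}\theta^{|X|/11^5-|\cR\cap X|}$.
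\end{proof}

\subsection{The expansion}\label{sec:moderate}
Let $\Psi_\gamma$ be defined as in~\eqref{eq:KP} from the weights $w_\gamma(X)\one(X\cap\cR=\emptyset)$. A \emph{root} is a family $\cX_0$ of pairwise compatible polymers that all intersect $\cR$ and together cover $\cR$. For a loop, the only root is the empty family. From~\eqref{eq:polymer} and~\eqref{eq:KP} we get
\begin{equation}\label{eq:HF}
\frac{Z_\Lambda(\gamma,z)}{Z_\Lambda(\emptyset,z)}=\cH_\gamma(z)\,e^{-\cF_\gamma(z)},
\end{equation}
where
\[
\cF_\gamma\coloneqq\sum_{\cC}\bigl(\Psi_\emptyset(\cC)-\Psi_\gamma(\cC)\bigr),\qquad
\cH_\gamma\coloneqq\sum_{\cX_0}\Bigl(\prod_{X\in\cX_0}w_\gamma(X)\Bigr)\exp\Bigl(-\sum_{\cC\not\sim\cX_0}\Psi_\gamma(\cC)\Bigr).
\]
Here $\cC\not\sim\cX_0$ means that some polymer of $\cC$ is incompatible with some polymer of $\cX_0$.

By~\eqref{eq:touch}, only polymer clusters touching $\gamma$ contribute to $\cF_\gamma$, so $|\cF_\gamma|\le C|\gamma|$. The exponent in $\cH_\gamma$ is bounded by $3^5$ times the total size of the root. By Lemma~\ref{lem:weights}, the roots of total size at least $r$ contribute at most $Ce^{-r}$ to $\cH_\gamma$. In particular, $|\cH_\gamma|\le C$. These bounds are uniform in $\Lambda$ and in $|z|\le z_1$. By dominated convergence, $\cF_\gamma$ and $\cH_\gamma$ converge uniformly on this disc as $\Lambda$ grows.

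We next consider $z=0$. Then $w_\emptyset\equiv0$. If $X\cap\cR=\emptyset$ and $w_\gamma(X)\ne0$, then for some $K\subseteq X$ there is a closed set $dS$ whose edges meet $V_K$ and which satisfies $(dS)_\gamma=-1$. The set $S$ contains an endpoint of $\gamma$, so $\dist(X,\cR)\le C|X|$. It follows from~\eqref{eq:KP} that $|\cF_\gamma(0)|\le C$. By~\ref{I1},
\[
\cH_\gamma(0)=H_\kappa(\gamma)e^{\cF_\gamma(0)}\ge c.
\]
By the Schwarz lemma, there is $z_0>0$ such that $|\cH_\gamma(z)/\cH_\gamma(0)-1|\le1/2$ for $|z|\le z_0$. The logarithm in Proposition~\ref{prop:analytic}(i) is therefore equal to
\begin{equation}\label{eq:F}
\log\frac{\cH_\gamma(z)}{\cH_\gamma(0)}-\cF_\gamma(z)+\cF_\gamma(0).
\end{equation}
Since $a_\kappa\ge c$ in our neighborhood, this proves~(i) there.

For~(ii), let $e$ be an edge at a large distance $r$ from $\partial\gamma$. The quantity $\langle s_{\partial\gamma};s_e\rangle_J$ depends only on the endpoints of $\gamma$, so we may assume that $\gamma$ stays at distance at least $r/2$ from $e$. Take $\Lambda=d\{e\}$. Then~\eqref{eq:Z} gives
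\[
\frac{Z_\Lambda(\gamma,z)}{Z_\Lambda(\emptyset,z)}-H_\kappa(\gamma)=-\frac{z^6\sinh(2J)}{1+a_\kappa z^6}\,\langle s_{\partial\gamma};s_e\rangle_J.
\]
Now only polymers containing a seed of $d\{e\}$ have weights that depend on $z$. So a term of $\cF_\gamma$ or $\cH_\gamma$ can depend on $z$ only through a root or a polymer cluster of size at least $cr$. Hence $\cF_\gamma(z)-\cF_\gamma(0)$ and $\cH_\gamma(z)-\cH_\gamma(0)$ are $O(e^{-cr})$. Taking $z=z_0$ in~\eqref{eq:HF}, we obtain $\langle s_{\partial\gamma};s_e\rangle_J\le Ce^{-cr}$. Summing over $e$ and using $H_\kappa(\gamma)\ge M_\kappa^2$ proves~(ii) in our neighborhood.

\subsection{A proof of Proposition~\ref{prop:analytic}}
By compactness, the previous subsection proves the proposition on every interval $[\kappa_1,\kappa_2]$. It remains to treat large $\kappa$, and for this we use the expansion of~\cite{FMF}.

Call two edges adjacent if they lie in a common plaquette. Splitting $\sigma$ into components writes the numerator of $\mu_{N,\Lambda}[\sigma_\gamma]$ as a polymer partition function with weights $\sigma_\gamma z^{|d\sigma|}y^{|\sigma|}\one(d\sigma\subseteq\Lambda)$. The denominator is the case $\gamma=\emptyset$. There is an absolute constant $y_0>0$ such that~\eqref{eq:KP} applies for complex $|y|\le y_0$ and $|z|\le1$.

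The function $G(y,z)\coloneqq\log\mu_{N,\Lambda}[\sigma_\gamma]$ is then a sum over polymer clusters containing an edge of $\gamma$, and converges uniformly as $N$ and $\Lambda$ grow. We have $|G|\le2|\gamma|$ and $G(0,z)=0$. By the Schwarz lemma, $|G|\le C|y||\gamma|$. Since $y\le a_\kappa$, part~(i) follows with $F_\gamma(z)=\lim\bigl(G(y,z)-G(y,0)\bigr)$.

At $z=0$ all polymers with non-zero weight are closed. A closed polymer $\sigma$ with $\sigma_\gamma=-1$ lies within distance $C|\sigma|$ of $\partial\gamma$. Hence $|G(y,0)|\le C$, and $|\partial_yG(y,0)|\le C$ for $|y|\le y_0/2$. For the Ising model in $B_N$ with plus boundary conditions,
\[
\sum_e\frac{\langle s_{\partial\gamma};s_e\rangle}{\langle s_{\partial\gamma}\rangle}=-2y\,\partial_yG(y,0).
\]
The terms are non-negative and $2y\sinh2J\le1$, so part~(ii) follows from Fatou's lemma.\qed

\section{Proofs of the main results}\label{sec:proofs}

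\subsection{A proof of Theorem~\ref{thm:relative}}
By Proposition~\ref{prop:analytic}, \eqref{eq:Z} and Lemma~\ref{lem:bc},
\[
\langle L_\gamma\rangle_{\beta,\kappa}=H_\kappa(\gamma)e^{F_\gamma(z)}\qquad\text{for }0<z<z_0.
\]
By Lemma~\ref{lem:size}, the polynomials $Z_\Lambda$ contain no positive power of $z$ below $z^{10}$ other than $z^6$. Hence $F_\gamma(z)=c_6z^6+c_{10}z^{10}+\cdots$. The coefficient $c_6$ comes from the minimal vortices in~\eqref{eq:Z}:
\[
c_6=\sum_e\Bigl((-1)^{\one(e\in\gamma)}\frac{\langle s_{\partial\gamma}\,y^{s_e}\rangle_J}{H_\kappa(\gamma)}-a_\kappa\Bigr)
=-2a_\kappa|\gamma|-\frac{\sinh2J}{H_\kappa(\gamma)}\sum_e(-1)^{\one(e\in\gamma)}\langle s_{\partial\gamma};s_e\rangle_J.
\]
The last term vanishes for a loop, and is bounded by Proposition~\ref{prop:analytic}(ii) in general. Cauchy's estimates give $|F_\gamma(z)-c_6z^6|\le Ca_\kappa|\gamma|z^{10}$ for $z\le z_0/2$. This proves the theorem.\qed

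\subsection{A proof of Theorem~\ref{thm:main}}
The left-hand side of~\eqref{eq:main} is at most $1$, so we may assume that $z$ is small. The case $\kappa\le\kappa_c$ is Proposition~\ref{prop:sub}. Let $\kappa\ge\kappa_1>\kappa_c$, and put $t\coloneqq a_\kappa|\gamma|z^6$ and $u\coloneqq K_1(z^6+tz^4)$. If $K_1z^4\le1$, then Theorem~\ref{thm:relative} bounds the left-hand side by
\[
e^{-2t}ue^u\le ue^{1-t}\le CK_1z^4.
\]
This proves~\eqref{eq:main} and~(i).

For~(ii), it remains to consider $\kappa\in[\kappa_c,\kappa_1]$. By Griffiths' inequalities, $\langle L_\gamma\rangle_{\beta,\kappa}$ lies between its values at $\kappa_c$ and $\kappa_1$, where~\eqref{eq:main} applies. It therefore suffices to show that $\Theta_{\beta,\kappa}(\gamma)$ and $H_\kappa(\gamma)$ tend to their values at $\kappa_c$ as $\kappa\downarrow\kappa_c$, uniformly in $\beta$ and $\gamma$.

Correlations in the Ising plus state are right-continuous in $J$. This settles $\Theta_{\beta,\kappa}$, since $|e^{-at}-e^{-a't}|\le|a-a'|/\min(a,a')$ for $t\ge0$. It also settles $H_\kappa$ for endpoints within any fixed distance. For endpoints at distance more than $2r+1$, the correlation $H_\kappa(\gamma)$ is at most the magnetization at the center of $B_r$ with plus boundary conditions. This bound is continuous in $\kappa$, and at $\kappa_c$ it tends to zero as $r\to\infty$ by~\ref{I1}. This proves~(ii).

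For~(iii), let $\gamma$ be a square loop in the plane of the first two coordinates, with $z^{-6}\le|\gamma|\le z^{-6}+4$. By~\eqref{eq:Z},
\[
c_{10}=-2\sum_{\omega\colon|\omega|=10,\ \tau(\omega)_\gamma=-1}\Bigl\langle\prod_{e\in\tau(\omega)}y^{s_e}\Bigr\rangle_J.
\]
For $e\in\gamma$, let $e'$ be its translate by $\mathbf e_3$. The sets $d\{e,e'\}$ are distinct, they appear in this sum, and each has a term of at least $y^2$. Hence $c_{10}\le-2y^2|\gamma|$, and
\[
F_\gamma(z)\le-2a_\kappa|\gamma|z^6-2y^2z^4+O(z^5).
\]
Since $\Theta_{\beta,\kappa}(\gamma)$ is bounded from below for these loops, (iii) follows.\qed

\subsection{A proof of Theorem~\ref{thm:MF}(i)}
We compare the model with an Ising model at a slightly smaller coupling. Let $J\in[J_c,J_c+1]$, and work in $B_N$ with free boundary conditions. Define $b>0$ by $\tanh^4b=\tanh2\beta$. For every plaquette $p$ and every $e\in\partial p$, introduce a sign $t_{p,e}$. Consider the ferromagnet proportional to
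\[
\exp\Bigl(J\sum_e\sigma_e+b\sum_{p,e}t_{p,e}\Bigr)
\]
on the subgroup where $\prod_{e\in\partial p}t_{p,e}=\sigma_{\partial p}$ for all $p$. Summing over $t$ gives the factor $\prod_p(1+\sigma_{\partial p}\tanh^4b)$, so the marginal of $\sigma$ is the lattice Higgs model.

Now require $t_{p,e}$ to have a common value $t_e$ for all $p\ni e$, and require $t_e=1$ for $e\in\gamma_1$. At the boundary, raise the total field on $t_e$ to $6b$. Each step increases the expectation of $\sigma_{\gamma_1}$. The constraint now says that $\sigma_e=t_es_e$ for some spin configuration $s$. Summing over the $t_e$ leaves an Ising model with coupling $J$ on $\gamma_1$ and coupling $J'$ elsewhere, where
\[
\tanh J'=\tanh J\tanh6b.
\]
The observable becomes $s_{\partial\gamma_1}$. Since $e^{-2b}\sim z/4$, we have $c_1\eps\le J-J'\le C\eps$ for small $z$, with an absolute constant $c_1>0$.

For an Ising model with all couplings at least $J'$, Griffiths' inequalities show that the derivative of $\log\langle s_A\rangle$ in the coupling on $e$ is at most
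\[
\frac{\langle s_As_e\rangle}{\langle s_A\rangle}\le\frac1{\langle s_e\rangle}\le\frac1{\tanh J'}.
\]
Lowering the couplings on $\gamma_1$ to $J'$ and letting $N\to\infty$, we get $\langle L_{\gamma_1}\rangle_{\beta,\kappa}\le e^{C\eps|\gamma_1|}\langle s_{\partial\gamma_1}\rangle_{J'}$. Choose $J=J_c+c_1\eps/2$, so that $J'\le J_c-c_1\eps/2$. By~\ref{I3} and monotonicity in $\kappa$,
\begin{equation}\label{eq:upper}
\langle L_{\gamma_1}\rangle_{\beta,\kappa}\le\exp\bigl(C\eps|\gamma_1|-\eps^{2/3}\ell\bigr)\qquad\text{for all }\kappa\le\kappa_c+c_1\eps/4,
\end{equation}
provided that $\eps$ is small. The same holds for $\gamma_2$. With Proposition~\ref{prop:perimeter}, this gives
\[
\rho(\ell,h)\le\exp\bigl(C(1+A)\eps\ell-2\eps^{2/3}\ell\bigr),
\]
which tends to zero if $\eps$ is small in terms of $A$.\qed

\begin{remark}\label{rem:false}
The bound~\eqref{eq:upper} also holds for a straight path $\gamma$ of length $\ell$. At $\kappa=\kappa_c$ we have $H_\kappa(\gamma)\ge c\ell^{-3}$ by Simon's inequality; see~\cite[Section~1]{DP}. For small $\eps$ and large $\ell$, the logarithm in Theorem~\ref{thm:relative} is therefore at most $-\eps^{2/3}\ell/2$. So that theorem fails at the critical point.
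\end{remark}

\subsection{A proof of Theorem~\ref{thm:MF}(ii)}
We use~\eqref{eq:HF} in the limit of large $\Lambda$. Since $\cH_\gamma=1$ for the loop $\gamma$, we have $\rho(\ell,h)=\cH_{\gamma_1}\cH_{\gamma_2}e^{-W}$, where
\[
W\coloneqq\cF_{\gamma_1}+\cF_{\gamma_2}-\cF_\gamma=\sum_\cC\bigl(\Psi_\emptyset+\Psi_\gamma-\Psi_{\gamma_1}-\Psi_{\gamma_2}\bigr)(\cC).
\]
By~\eqref{eq:touch}, a term vanishes unless $\cC$ touches both $\gamma_1$ and $\gamma_2$. Let $r\coloneqq c\min(\ell,h)$, with $c>0$ small. The terms with $\|\cC\|>r$ contribute $O((\ell+h)e^{-r})=o(1)$. Every other contributing $\cC$ lies within distance $C\|\cC\|$ of $\cR$. Hence $|W|\le C+o(1)$, uniformly for $|z|\le z_0$.

By~\eqref{eq:F}, the analytic function $F_{\gamma_1}+F_{\gamma_2}-F_\gamma$ is therefore bounded by $C+o(1)$ on this disc. It vanishes to order six at the origin, so the Schwarz lemma gives
\begin{equation}\label{eq:rho}
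\bigl|\log\bigl(\rho(\ell,h)/H_\kappa(\gamma_1)^2\bigr)\bigr|\le(C+o(1))\,z^6.
\end{equation}
By~\ref{I1}, $H_\kappa(\gamma_1)\to M_\kappa^2$. It remains to show that $\rho(\ell,h)$ converges.

Place the endpoints at $j\mathbf e_1$ and $(j+\ell)\mathbf e_1$. At a cost of $o(1)$, we may discard all polymers and polymer clusters of size above $r$ from $W$, $\cH_{\gamma_1}$ and $\cH_{\gamma_2}$. Each remaining one lies near a single endpoint, where $\gamma_1$ and $\gamma_2$ coincide with two opposite vertical half-lines. Those near different endpoints are compatible. The expression for $\rho(\ell,h)$ therefore factorizes, and
\[
\rho(\ell,h)=\Phi(j)\Phi(j+\ell)+o(1).
\]
Here $\Phi(j)$ is given by the same absolutely convergent expression, formed with the two half-lines starting at $j\mathbf e_1$. It is real and has period $n$.

By translation invariance, $\rho(\ell,h)$ does not depend on $j$. Letting $\ell$ run through multiples of $n$ shows that $\Phi^2$ is constant. Since $\rho(\ell,h)\ge0$ for all $\ell$, the function $\Phi$ does not change sign. Thus $\Phi$ is constant and $\rho(\ell,h)\to\Phi(0)^2$. The bound on the limit follows from~\eqref{eq:rho}.\qed

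\end{document}
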